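\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\tilde\rho}
\newcommand{\tu}{\tilde u}
\newcommand{\tU}{\tilde U}
\newcommand{\br}{\bar\rho}
\newcommand{\bu}{\bar u}
\newcommand{\bU}{\bar U}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Capillary boundary layers for the NSK equations]{Capillary boundary layers and global stability for the outflow problem of one-dimensional compressible fluids of Korteweg type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
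We study the outflow problem for the barotropic Navier--Stokes--Korteweg equations with constant viscosity $\mu$ and capillarity $\kappa$. Without capillarity, strong suction chokes the flow: the asymptotic state is a boundary layer with sonic far field, followed by a rarefaction wave. We show that this classification fails for Korteweg fluids. Beyond a critical suction velocity, which is finite when $\kappa\rho^3/\mu^2$ is large, the sonic layer does not exist. It is replaced by a capillary layer whose far field is strictly subsonic. We determine all layers with sonic or subsonic far field. For $\gamma\ge2$ we prove that a layer superposed with a rarefaction wave of any strength attracts all solutions, with no restriction on the size of the data. The layer must satisfy two explicit inequalities, which hold near choking uniformly in $\mu$ and $\kappa$. We also prove large-data stability of a capillary layer superposed with a weak viscous-dispersive shock. Consequently, stronger suction can reduce the mass flux, suction can emit a shock, and the zero viscosity-capillarity limit depends on $\kappa/\mu^2$ even though the pressure is convex.
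\end{abstract}

\maketitle

\section{Introduction}

The Navier--Stokes--Korteweg (NSK) equations describe viscous compressible fluids whose stress depends on the gradient of the density. We consider them in Eulerian coordinates on $\R_+=(0,\infty)$:
\begin{equation}\label{NSK}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2+p(\rho))_x=\mu u_{xx}+\kappa K(\rho)_x,\qquad K(\rho):=\rho\rho_{xx}-\tfrac12\rho_x^2 .
\end{aligned}
\end{equation}
Here $\mu,\kappa>0$ are constants and $p(\rho)=\rho^\gamma$ with $\gamma>1$. We write $U=(\rho,u)$, $c=\sqrt{p'(\rho)}$ and $\lambda_2(U)=u+c$. The outflow problem, as formulated by Han, Kim and Oh \cite{HKO}, is
\begin{equation}\label{BC}
u(t,0)=u_-<0,\qquad \rho_x(t,0)=0,\qquad U(t,\infty)=U_+,\qquad U(0,\cdot)=U_0 .
\end{equation}

For the Navier--Stokes (NS) equations, that is, for $\kappa=0$, the expected asymptotic states were classified by Matsumura \cite{Mat}. Suppose that $-c_+<u_+\le0$. Let $U_s$ be the sonic state on the 2-rarefaction curve that ends at $U_+$, so that
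\[
-u_s=c_s=\frac{2c_+-(\gamma-1)u_+}{\gamma+1}.
\]
The asymptotic state is a viscous shock if $u_+<u_-$, and a rarefaction wave if $u_s\le u_-<u_+$. For \emph{every} $u_-<u_s$ it is a stationary layer with far field $U_s$, followed by the rarefaction wave from $U_s$ to $U_+$. In this last case the flow is choked: the mass flux equals $\rho_sc_s$, however strong the suction. Stability results for these patterns are proved in \cite{KNZ,KZ08,KZ09,HQ,KOW}.

The work on the NSK outflow problem has followed the same classification. Small stationary solutions, rarefaction waves and their superpositions are studied in \cite{Hong,LZ,LTY,LXC}. The stability of weak viscous-dispersive shocks under small perturbations is proved in \cite{HKO}. On the whole line, weak NSK shocks are treated in \cite{HKKL}, and under large perturbations in \cite{EKK}, where the capillarity is tied to the viscosity and is small compared with it. For large perturbations of NS shocks we refer to \cite{KV,ZZ,MY}.

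The goal of this paper is to decide whether Matsumura's classification is the correct one for \eqref{NSK}--\eqref{BC}. It is not. We find the wave patterns that replace the choked flow, and we prove that they attract large solutions.

Related effects are known for inviscid dispersive models. A gray soliton pinned at a point loss, together with a drop of the current, appears in the physics literature on the Gross--Pitaevskii equation as a macroscopic Zeno effect \cite{ZKBO,KD,WMOF}. Steady partial solitons occur for the KdV equation on a half-line \cite{MS}. Our layers are viscous relatives of these solutions. It is also known that the boundary condition retained in a singular limit can depend on the regularization \cite{BS}; see \cite{CJL} for self-similar viscosity-capillarity limits with capillarity below a threshold.

\subsection{Main results}
A \emph{boundary layer} with far field $U_*$ is a smooth stationary solution $\tU=(\tr,\tu)$ of \eqref{NSK} on $[0,\infty)$ such that $\tr>0$, $\tu(0)=u_-$, $\tr'(0)=0$, and $(\tU,\tU',\tU'')\to(U_*,0,0)$ as $x\to\infty$. Then $u_*<0$. We only consider far fields with $\lambda_2(U_*)\ge0$, since only these can be followed by an outgoing wave. The relevant parameters are
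\begin{equation}\label{Mtheta}
M:=\frac{|u_*|}{c_*}\in(0,1],\qquad \theta:=\frac{\mu}{\sqrt{\kappa\rho_*^3}} .
\end{equation}

\begin{theorem}\label{thm:layer}
Let $\gamma>1$. There is a continuous function $Q:(0,1]\times(0,\infty)\to(1,\infty]$, depending only on $\gamma$, with the following properties.
\begin{enumerate}[(i)]
\item If $M<1$, a nonconstant layer with far field $U_*$ exists if and only if $u_-/u_*=Q(M,\theta)$. We call it a \emph{capillary layer}.
\item If $M=1$, a nonconstant layer with far field $U_*$ exists if and only if $1<u_-/u_*\le Q(1,\theta)$. In both cases the layer is unique, and $\tr',\tu'>0$ on $\R_+$.
\item $Q$ increases with $\theta$ and decreases with $M$, strictly where it is finite. We have $Q=\infty$ for $\theta\ge2$. For each $M$, $Q$ is finite for small $\theta$. Moreover, for small $\theta$,
\[
1+\frac{\theta^2}{2(\gamma+1)}\le Q(1,\theta)\le 1+C\theta^2 .
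\]
\item Let $-c_+<u_+\le0$, and put $\theta_s:=\mu/\sqrt{\kappa\rho_s^3}$ and $Q_s:=Q(1,\theta_s)$. If $u_-<Q_su_s$, there is no layer with far field $U_s$. There is instead a capillary layer whose far field is connected to $U_+$ by a 2-wave of positive speed.
\end{enumerate}
\end{theorem}

Capillary layers do not bifurcate from constant states at fixed $\mu$ and $\kappa$. They are therefore invisible to a small-amplitude analysis with fixed coefficients.

For a nonconstant layer put $\rho_b:=\tr(0)$ and $\Lambda:=\sup_{x>0}(-\tu''/\tu')$, which is finite by Lemma~\ref{lem:shape}. We call a layer \emph{admissible} if it is constant, or if
\begin{equation}\label{adm}
\kappa\tu''(0)\le 2|u_-|\rho_b^{\gamma-2}
\qquad\text{and}\qquad
\frac{\kappa\Lambda^2}{6\rho_b^{\gamma-2}}+\frac{3\mu\Lambda(u_*-u_-)}{\rho_b^{\gamma}}<\gamma-1 .
\end{equation}

\begin{proposition}\label{prop:adm}
\begin{enumerate}[(i)]
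\item There is $\delta_0>0$, depending only on $\gamma$, such that every layer with $u_-/u_*\le1+\delta_0$ is admissible, for all $\mu,\kappa>0$.
\item Let $\gamma=2$ and $\sqrt2-1<M^2<1$. For small $\theta$ the capillary layer is admissible, and $Q(M,\theta)\to M^{-2}$ as $\theta\to0$.
\end{enumerate}
\end{proposition}

Part (ii) covers layers with density ratio $\rho_*/\rho_b$ up to $1+\sqrt2$, so admissibility is not only a small-amplitude condition.

Our main theorem concerns all initial data such that
\begin{equation}\label{data}
U_0-U_+\in H^2(\R_+)\times H^1(\R_+),\qquad \inf\rho_0>0,\qquad u_0(0)=u_-,\qquad \rho_0'(0)=0 .
\end{equation}
A \emph{strong solution} on $[0,T]$ has positive density and satisfies
\[
U-U_+\in C([0,T];H^2\times H^1)\cap L^2(0,T;H^3\times H^2).
\]

\begin{theorem}\label{thm:main}
Let $\gamma\ge2$ and $\mu,\kappa>0$. Let $\tU$ be an admissible layer with far field $U_*$, where $\lambda_2(U_*)\ge0$.
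\begin{enumerate}[(a)]
\item Suppose that $U_*$ is connected to $U_+$ by a 2-rarefaction wave $U^r(x/t)$ of any strength, possibly zero. For every $U_0$ satisfying \eqref{data}, the problem \eqref{NSK}--\eqref{BC} has a unique global strong solution, and
\begin{equation}\label{asymR}
\lim_{t\to\infty}\ \sup_{x\ge0}\big|U(t,x)-\tU(x)-U^r(x/t)+U_*\big|=0 .
\end{equation}
\item Suppose that $\tU$ is a capillary layer. For every $N>0$ there is $\delta_1>0$ such that the following holds. Let $U_*$ be connected to $U_+$ by a viscous-dispersive 2-shock $U^S(x-\sigma t)$ of strength $\delta:=u_*-u_+\in(0,\delta_1)$. Let $U_0$ satisfy \eqref{data} and $\|U_0-U_+\|_{H^2\times H^1}+\|1/\rho_0\|_{L^\infty}\le N$. Then there are a unique global strong solution and a $C^1$ shift $X(t)$ with $\dot X(t)\to0$ such that
\begin{equation}\label{asymS}
\lim_{t\to\infty}\ \sup_{x\ge0}\big|U(t,x)-\tU(x)-U^S(x-\sigma t-X(t))+U_*\big|=0 .
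\end{equation}
\end{enumerate}
In both cases $\rho$, $1/\rho$ and $u$ are bounded uniformly in time.
\end{theorem}

In (b) we have $u_-<u_+$ for small $\delta$. Thus suction produces a shock, which does not happen in Matsumura's classification. The two theorems give the following description of the transition through choking.

\begin{corollary}\label{cor}
Let $\gamma\ge2$ and $-c_+<u_+\le0$. There is $\delta_2>0$, depending only on $\gamma$ and $U_+$, such that for all $\mu,\kappa>0$ and all $u_-\in[(1+\delta_2)u_s,u_+)$, every solution with data \eqref{data} is global and satisfies \eqref{asymR}. The state $U_*$ is as follows.
\begin{enumerate}[(i)]
\item If $u_s\le u_-$, then $u_*=u_-$ and the layer is constant.
\item If $Q_su_s\le u_-<u_s$, then $U_*=U_s$.
\item If $u_-<Q_su_s$, then $U_*$ is strictly subsonic and $\tU$ is a capillary layer. The mass flux $\rho_*|u_*|$ is less than $\rho_sc_s$ and is strictly decreasing in $|u_-|$.
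\end{enumerate}
Case (iii) is absent if $\theta_s\ge2$, and it occurs if $\theta_s$ is small.
\end{corollary}

\begin{remark}
The function $U(t/\e,x/\e)$ solves \eqref{NSK} with coefficients $\e\mu$ and $\e^2\kappa$, and its initial data tend to $U_+$. By \eqref{asymR}, it converges to $U^r(x/t)$ locally uniformly in $\{t>0,\ x>0\}$ as $\e\to0$. Fix $u_-\in[(1+\delta_2)u_s,u_s)$. The boundary trace of the limit is $U_s$ if $4\kappa\rho_s^3\le\mu^2$. If $\kappa/\mu^2$ is large, the trace is subsonic and yet its velocity is not $u_-$. Hence the zero viscosity-capillarity limit depends on $\kappa/\mu^2$. The Euler equations inherit the kinetic boundary relation $u_-=Q(M,\theta)u_*$.
\end{remark}

\begin{remark}
Theorem~\ref{thm:layer} holds for all $\gamma>1$ and all amplitudes. We do not prove stability for layers that violate \eqref{adm}. For $1<\gamma<2$ we only obtain stability under small perturbations; see Remark~\ref{rem:gamma}.
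\end{remark}

\subsection{Main ideas of the proof}
The stationary equation is a damped oscillator, and the condition $\tr'(0)=0$ says that the oscillator starts from rest. A subsonic state is a saddle. If the damping $\theta$ is weak, its stable manifold has a turning point, and this gives the capillary layer.

The layer is expansive, so the relative energy of \cite{GLT} has good terms weighted by $\tu'$. However, $\tu'(0)=0<\tu''(0)$, so the terms containing $\tu''$ are not pointwise small compared with the good terms. We show that $\tu'$ is concave up to its unique maximum. On that interval an integration by parts gives a favorable sign, and the resulting boundary term is absorbed by the energy that leaves the domain. This yields an estimate for perturbations of any size. For the shock we add the weight and the shift of the $a$-contraction method \cite{KV,KVW,HKO}. As in \cite{ZZ}, the shock strength is taken small relative to the data.

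For large data we must also exclude vacuum uniformly in time. We use a maximum principle for a function of the density plus a localized momentum potential. The localization follows the representation formulas of Kazhikhov and Jiang \cite{Jiang}. The choice of the function is a pointwise version of the effective velocity in \cite{BH}. It is available only where $4\kappa\rho^3<\mu^2$, but that is where a lower bound is needed.

Section~\ref{sec:prelim} treats the profiles and proves Theorem~\ref{thm:layer} and Proposition~\ref{prop:adm}. Section~\ref{sec:apriori} states the a priori estimates and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor}. The estimates are proved in Sections~\ref{sec:L2} and~\ref{sec:high}. Appendix~\ref{sec:app} proves the convergence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boundary layer profiles}
A layer satisfies $\tr\tu=-j$ with $j:=\rho_*|u_*|$, and
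\begin{equation}\label{stat}
\kappa K(\tr)+\mu\tu'=\Phi(\tr):=j^2\Big(\frac1{\tr}-\frac1{\rho_*}\Big)+p(\tr)-p(\rho_*) .
\end{equation}
Introduce
\[
v:=\frac{\rho_*}{\tr}=\frac{\tu}{u_*},\qquad w:=\frac1{|u_*|}\sqrt{\frac\kappa{\tr}}\,\tr',\qquad \frac{d\tau}{dx}:=\frac{|u_*|v^{3/2}}{\sqrt{\kappa\rho_*}} .
\]
Then $\kappa K(\tr)=\rho_*u_*^2w_\tau$ and $\mu\tu'=\rho_*u_*^2\theta v^{3/2}w$. Hence \eqref{stat} is equivalent to
\begin{equation}\label{osc}
v_\tau=-w,\qquad w_\tau=\Psi(v)-\theta v^{3/2}w,\qquad \Psi(v):=v-1-\frac{1-v^{-\gamma}}{\gamma M^2}.
\end{equation}
Layers correspond to orbits that start at $(v_b,0)$, where $v_b:=u_-/u_*$, and converge to $(1,0)$.

The function $\Psi$ is strictly convex, with $\Psi(1)=0$ and $\Psi'(1)=1-M^{-2}\le0$. Let $v_\flat=v_\flat(M)\ge1$ be its largest zero, and put $V(v):=\int_1^v\Psi$. Note that $V(v)>0$ implies $v>v_\flat$, and hence $\Psi(v)>0$.

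\begin{proof}[Proof of Theorem \ref{thm:layer}]
Along \eqref{osc} we have $(w^2/2+V)_\tau=-\theta v^{3/2}w^2$. On a nonconstant orbit converging to $(1,0)$, this energy is therefore positive. At a zero of $w$ we thus have $V(v)>0$, so $w_\tau=\Psi(v)>0$. Consequently a nonconstant layer has $w>0$ for $\tau>0$, and $v$ decreases from $v_b>v_\flat$ to $1$. Regarding $w$ as a function of $v$, we obtain
\begin{equation}\label{graph}
w'=\theta v^{3/2}-\frac{\Psi}{w},\qquad \frac{w^2}2+V=\int_1^v\theta s^{3/2}w(s)\,ds .
\end{equation}
The orbit is determined by $v_b$, which proves uniqueness.

The point $(1,0)$ is a saddle if $M<1$ and a saddle-node if $M=1$. Let $w_0^{M,\theta}(v)$, $v>1$, be the branch of its stable manifold, or of its strong stable manifold if $M=1$. Its slope at $v=1$ is
\[
\tfrac12\big(\theta+\sqrt{\theta^2+4(M^{-2}-1)}\big).
\]
Let $Q(M,\theta)\in(1,\infty]$ be the first zero of this branch. For $M<1$ we also allow $\theta=0$. By \eqref{graph}, $Q>v_\flat$. The branch depends continuously on $(M,\theta)$, and if $Q<\infty$ it crosses $w=0$ transversally. Thus $Q$ is continuous with values in $(1,\infty]$.

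If $M<1$, every orbit converging to the saddle lies on its stable manifold. This proves (i).

Let $M=1$. If $v_b<Q$, the orbit is trapped between the axis $w=0$ and the graph of $w_0^{1,\theta}$. Since $v$ decreases, it converges to $(1,0)$. If $v_b=Q$, the orbit is the strong stable manifold. If $v_b>Q$, the orbit stays above that graph. It cannot converge to $(1,0)$, because all other convergent orbits are tangent to $w=0$. This proves (ii).

To prove (iii), let $\theta_1\le\theta_2$ and $M_1\ge M_2$, not both equalities. Denote the two branches by $w_1$ and $w_2$. The slope of $w_2$ at $v=1$ is the larger one. At a point where $w_1=w_2>0$, \eqref{graph} gives $w_2'>w_1'$. Hence $w_2>w_1$ while $w_1>0$. The second identity in \eqref{graph} shows that $w_2>0$ also at the zero of $w_1$. This is the monotonicity.

If $\theta\ge2$, the branch starts above the line $w=v-1$. On that line $w'>1$, since $\Psi<v-1$. Hence $Q=\infty$. If $M<1$, then $Q(M,0)$ is the zero of $V$ in $(1,\infty)$, so $Q$ is finite for small $\theta$.

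Let $M=1$, so that $0\le\Psi\le(\gamma+1)(v-1)^2/2$. On the line $w=\theta(v-1)/2$ we have $w'>\theta/2$ as long as $v-1\le\theta^2/(2(\gamma+1))$. This gives the lower bound on $Q$. For $v\le\min(Q,2)$ we have $w'\le3\theta$. Then \eqref{graph} gives $C^{-1}(v-1)^3\le V\le\frac92\theta^2(v-1)^2$, and the upper bound follows.

The first assertion of (iv) follows from (ii). For the second, let $U_*$ run along the curve of states connected to $U_+$ by a 2-wave, starting from $U_s$ and ending where $u_*=0$. Beyond $U_s$ these states are subsonic and the wave has positive speed. The function $|u_*|Q(M,\theta)$ is continuous with values in $(0,\infty]$, and it equals $Q_s|u_s|<|u_-|$ at $U_s$. It tends to infinity at the other end, because $Q>v_\flat\sim(\gamma M^2)^{-1}$ as $M\to0$. Hence it takes the value $|u_-|$.
\end{proof}

Capillary layers converge to $U_*$ exponentially, together with their derivatives. If $M=1$, an orbit either decays exponentially or follows a center manifold, on which $v_\tau\sim-(\gamma+1)(v-1)^2/(2\theta)$. Thus every layer satisfies
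\begin{equation}\label{tail}
|\tU-U_*|\le\frac C{1+x},\qquad |\pa_x^k\tU|\le\frac C{(1+x)^2}\quad(k=1,2,3).
\end{equation}

\subsection{Shape and admissibility of the layers}

\begin{lemma}\label{lem:shape}
Let $\tU$ be a nonconstant layer. There is $x_1>0$ such that $\tu''>0$ on $[0,x_1)$, $\tu'''<0$ on $(0,x_1]$, and $\tu''<0$ on $(x_1,\infty)$. Moreover, $\Lambda<\infty$ and
\begin{equation}\label{hardyconst}
-\Lambda\le\frac{\tu''}{\tu'}\le\frac1x,\qquad \int_0^\infty\frac{x\,\tu''^2}{\tu'}\,dx\le3\Lambda(u_*-u_-).
\end{equation}
\end{lemma}

\begin{proof}
Since $\tr'=\tr^2\tu'/j$, equation \eqref{stat} reads
\begin{equation}\label{stat2}
\frac\kappa j\tr^3\tu''+\frac32\kappa\tr'^2+\mu\tu'=\Phi(\tr).
\end{equation}
In particular $\tu'(0)=0$ and $\tu''(0)=j\Phi(\rho_b)/(\kappa\rho_b^3)>0$.

Suppose that $\tu''(x)\ge0$ at some $x>0$. Then $\Phi(\tr)>0$ there. Since $\Phi$ is convex and vanishes at $\rho_*>\tr$, we have $\Phi'(\tr)<0$. Also $\tr''=\tr^2\tu''/j+2\tr'^2/\tr>0$. Differentiating \eqref{stat2}, we get $\tu'''(x)<0$. Since $\tu'\to0$ at infinity, this proves the assertions on $x_1$.

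Next, a direct computation gives
\begin{equation}\label{ell}
-\frac{\tu''}{\tu'}=\frac{|u_*|}{\sqrt{\kappa\rho_*}}\,(v^{3/2}w)',\qquad\text{so that}\qquad \Lambda=\frac{|u_*|\ell}{\sqrt{\kappa\rho_*}},\quad \ell:=\sup(v^{3/2}w)' .
\end{equation}
Where $\Psi<0$, \eqref{graph} and convexity give $w^2\ge-2V\ge|\Psi|(v-1)$. Hence $\Psi^2/w^2\le|\Psi'(1)|$ there, and everywhere
\begin{equation}\label{wprime}
w'\le\theta v^{3/2}+\sqrt{M^{-2}-1}.
\end{equation}
Thus $\Lambda<\infty$.

Concavity of $\tu'$ on $[0,x_1]$ gives $x\tu''\le\tu'$ and $x_1\tu'(x_1)\le2\int_0^{x_1}\tu'$. The part of the integral in \eqref{hardyconst} over $[0,x_1]$ is therefore at most
\[
\tu'(x_1)=-\int_{x_1}^\infty\tu''\le\Lambda(u_*-u_-).
\]
The remaining part is at most
\[
-\Lambda\int_{x_1}^\infty x\tu''=\Lambda\Big(x_1\tu'(x_1)+\int_{x_1}^\infty\tu'\Big)\le2\Lambda(u_*-u_-).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:adm}]
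By \eqref{stat2} and \eqref{ell}, the conditions \eqref{adm} read
\begin{equation}\label{adm2}
\gamma M^2v_b^\gamma\Psi(v_b)\le2,\qquad \gamma M^2\Big(\frac{v_b^{\gamma-2}\ell^2}6+3v_b^\gamma\theta\ell\,(v_b-1)\Big)<\gamma-1 .
\end{equation}

(i) Let $d:=v_b-1\le1$. In this proof $C$ depends only on $\gamma$. From $\Psi(v_b)>0$ we get $M^{-2}-1\le Cd$. Put $\beta^2:=\Psi'(v_b)$. Then $0<\beta^2\le Cd$, $\Psi'\le\beta^2$ on $[1,v_b]$, and $\Psi(v_b)\le Cd^2$. It suffices to show that
\begin{equation}\label{ellbound}
\ell^2+\theta\ell\le Cd .
\end{equation}
Since $w(1)=0$, we have $\ell\le C\sup w'$. If $\theta<2\beta$, then \eqref{ellbound} follows from \eqref{wprime}.

Let $\theta\ge2\beta$. The function $y:=w'$ tends to $-\infty$ at $v_b$ and solves
\[
y'=\tfrac32\theta v^{1/2}+\frac{-\Psi'+\theta v^{3/2}y-y^2}{w}.
\]
At a point where $y=2\beta^2/\theta$, the numerator is at least $\beta^2-4\beta^4/\theta^2\ge0$, so $y'>0$. Hence there is no last such point, and $y<2\beta^2/\theta\le\beta$ throughout. This again gives \eqref{ellbound}.

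(ii) For $\gamma=2$ and $\theta=0$ the branch is $w_0=(v-1)g/(M\sqrt v)$, where $g:=(1-M^2v)_+^{1/2}$. Thus $Q(M,0)=M^{-2}$. The first condition in \eqref{adm2} becomes $(M^{-2}-1)^2\le2$. It holds strictly, and hence also for small $\theta$.

By \eqref{graph}, $w_0\le w\le w_0+O(\sqrt\theta)$. Where $\Psi<0$ we have $-\Psi/w\le-\Psi/w_0=w_0'$. Therefore $w'\le\theta v^{3/2}+(w_0')_+$ everywhere. Since $Mv^{3/2}w_0'\le(v+1)g/2$, we obtain
\[
M(v^{3/2}w)'\le(2v-1)g+O(\sqrt\theta).
\]
As $M^2>2/5$, we have $(2v-1)^2g^2\le(2v-1)^2(1-2v/5)_+<2$. The left side of the second condition in \eqref{adm2} is thus at most $2/3+o(1)$.
\end{proof}

\subsection{Rarefaction and shock profiles}
We use the smooth rarefaction of Matsumura and Nishihara \cite{MN}, with an additional slow translation away from the boundary. Let $\lambda_t+\lambda\lambda_x=0$, where $\lambda(0,\cdot)$ increases from $\lambda_2(U_*)$ to $\lambda_2(U_+)$ and has derivative $q(y)=k(1+y^2)^{-4}$ for a suitable $k\ge0$. Put $z(t):=(1+t)^{1/4}$. Let $U^R(t,x)$ be the state on the rarefaction curve with $\lambda_2(U^R)=\lambda(t,x-z(t))$.

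\begin{lemma}\label{lem:rare}
We have $\rho^R_x,u^R_x\ge0$, and $\sup_x|U^R-U^r(x/t)|\to0$ as $t\to\infty$. The function $U^R$ solves the Euler equations, written for $(\rho,u)$, with source $-z'U^R_x$. Moreover,
\[
\|U^R_x\|_{L^1}\le C,\qquad \|U^R_x\|_{L^\infty}+\|\pa_x^mU^R\|_{L^1}\le\frac C{1+t},\qquad \|\pa_x^mU^R\|_{L^\infty}\le\frac C{(1+t)^{9/8}}\quad(m=2,3).
\]
For $x\le z(t)/2$, the function $U^R-U_*$ and its first three derivatives are $O((1+t)^{-7/4})$.
\end{lemma}

\begin{proof}
Along the characteristic $x=y+t\lambda(0,y)$, put $J:=1+tq(y)$. Then
\[
\lambda_x=\frac qJ,\qquad \lambda_{xx}=\frac{q'}{J^3},\qquad \lambda_{xxx}=\frac{q''}{J^4}-\frac{3tq'^2}{J^5}.
\]
Hence $|\lambda_{xx}|+|\lambda_{xxx}|\le Cq(1+|y|)^{-1}J^{-3}\le C(q/J)^{9/8}$. The norm bounds follow from $q/J\le C/(1+t)$ and $dx=J\,dy$. Since $\lambda\ge0$, a point $x\le z/2$ corresponds to $y\le-z/2$, which gives the last assertion. The convergence to $U^r$ is standard \cite{MN}. It is not affected by the translation, because $z\|U^R_x\|_{L^\infty}\to0$.
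\end{proof}

The next lemma collects known properties of weak shocks \cite{HKKL,HKO}. We recall a short proof for a fixed left state.

\begin{lemma}\label{lem:shock}
For small $\delta=u_*-u_+>0$ there is a 2-shock profile $U^S(\xi)$ from $U_*$ to $U_+$ with $u^S(0)=(u_*+u_+)/2$. Its speed is $\sigma=u_*+c_*+O(\delta)$, and $\omega:=-u^S_\xi$ satisfies
\begin{equation}\label{omega}
\mu\omega=\Big(\frac{(\gamma+1)\rho_*}2+O(\delta)\Big)(u_*-u^S)(u^S-u_+),\qquad \rho^S_\xi=-\Big(\frac{\rho_*}{c_*}+O(\delta)\Big)\omega .
\end{equation}
For some $c_0>0$ we have $\omega\le C\delta^2e^{-c_0\delta|\xi|}$ and $|\pa_\xi^mU^S|\le C\delta^{m-1}\omega$ for $m=1,2,3$.
\end{lemma}

\begin{proof}
Along the profile, $\rho(\sigma-u)$ is constant. The integrated momentum equation is then
\[
\mu u_\xi+\kappa K(\rho)=\big(\tfrac12(\gamma+1)\rho_*+O(\delta)\big)(u-u_*)(u-u_+).
\]
At $\delta=0$ this planar system has a saddle-node. On its center manifold, with $\delta$ as a parameter, $u_\xi=k(u,\delta)(u-u_*)(u-u_+)$ with $k$ of class $C^3$. Hence $K(\rho)=O(\delta u_\xi)$, which identifies $k$. The remaining assertions follow from this scalar equation.
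\end{proof}

\section{A Priori Estimates and Proof of Theorem \ref{thm:main}}\label{sec:apriori}

From now on $\gamma\ge2$. Spatial integrals and norms are over $\R_+$, and $\|\cdot\|$ is the $L^2$ norm. Constants $C$ may depend on $\gamma,\mu,\kappa$ and the layer, and in case (a) on $U_+$. They do not depend on $T$ or $\delta$.

\subsection{Local existence of solutions}
We use the standard local theory, as stated in \cite[Proposition 3.1]{HKO}. The equations for $(\rho_x,u)$ form a parabolic system with Dirichlet boundary conditions.

\begin{proposition}\label{prop:loc}
For data \eqref{data}, the problem \eqref{NSK}--\eqref{BC} has a unique strong solution on some interval $[0,T_0]$. The time $T_0>0$ depends only on bounds for $\|U_0-U_+\|_{H^2\times H^1}$ and $\|1/\rho_0\|_{L^\infty}$.
\end{proposition}

\subsection{Construction of the reference state, the weight and the shift}
Fix a smooth nondecreasing function $\chi$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$. Set
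\[
\bU:=\tU+\hat U,\qquad
\hat U:=\begin{cases}\chi(x)\big(U^R(t,x)-U_*\big)&\text{in case (a)},\\ \chi(x)\big(U^S(x-\sigma t-X(t))-U_*\big)&\text{in case (b)},\end{cases}
\]
and $(\phi,\psi):=U-\bU$. Then
\begin{equation}\label{bc0}
\psi(t,0)=\phi_x(t,0)=0 .
\end{equation}
In case (b), the functions $U^S$ and $\omega$ are evaluated at $\xi=x-\sigma t-X(t)$. We define
\begin{equation}\label{shift}
\dot X=\frac{\gamma+1}\delta\int\omega\psi\,dx,\qquad X(0)=\delta^{-2},\qquad a:=1+A(u_*-u^S),\quad A:=\frac{12\gamma}{c_*}.
\end{equation}
The right side of this ODE is bounded and Lipschitz in $X$ on each interval of existence, so $X$ is well defined and of class $C^1$. Since $\delta^2X(0)=1$, the norm $\|\bU(0)-U_+\|_{H^2}$ is bounded uniformly in $\delta$. In both cases $\inf\br>0$, and $\|\bU\|_{W^{2,\infty}}+\|\bU_x\|_{L^1}\le C$.

Let $H(\rho):=\rho^\gamma/(\gamma-1)$ and $h:=H'$. We write $F(\rho|\br):=F(\rho)-F(\br)-F'(\br)\phi$ for a function $F$. The residuals of $\bU$ are
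\[
e_1:=\br_t+(\br\bu)_x,\qquad e_2:=\bu_t+\bu\bu_x+h(\br)_x-\kappa\br_{xxx}-\mu\frac{\bu_{xx}}{\br}.
\]

\begin{lemma}\label{lem:res}
In case (a), with $b(t):=(1+t)^{-17/16}$,
\[
\|e_1\|_{H^1}+\|e_2\|+\|\hat u_{xx}\|_{L^2\cap L^\infty}\le Cb(t),\qquad \|\hat u_{xx}\|_{L^1}+\|\hat U_x\|_{W^{1,\infty}}\le\frac C{1+t}.
\]
In case (b), suppose that $|\dot X|\le\sigma/2$. Put $\epsilon(t):=\exp(-c_1\delta(t+\delta^{-2}))$, where $c_1>0$ is small and independent of $\delta$. Then
\begin{gather*}
\|e_1+\dot X\rho^S_\xi\|_{H^1}+\|e_2+\dot Xu^S_\xi\|+\|\hat U_x-U^S_\xi\|_{W^{1,\infty}}\le C\epsilon(t),\\
(|U^S-U_*|+\omega)(|\tU-U_*|+|\tU'|+|\tU''|)\le C\epsilon(t).
\end{gather*}
Moreover, $\int_0^\infty\epsilon\,dt\le C\delta$.
\end{lemma}

\begin{proof}
In case (a) there are three kinds of terms. The first kind consists of $z'U^R_x$, $u^R_{xx}$ and $\rho^R_{xxx}$. By Lemma~\ref{lem:rare} and interpolation, they are $O(b(t))$ in the required norms. The second kind comes from the cut-off, and is $O((1+t)^{-7/4})$ with compact support.

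The third kind consists of interactions between $\tU-U_*$ and $U^R-U_*$, in which at least one factor is differentiated. For $x\le z/2$ they are $O((1+t)^{-7/4}(1+x)^{-1})$. For $x\ge z/2$ we use \eqref{tail} and $|U^R-U_*|\le C(1+x)/(1+t)$. These bound the interactions by $C(1+t)^{-1}(1+x)^{-1}$, whose $L^2$ norm on that set is $O((1+t)^{-9/8})$.

In case (b) the shock is centered at a distance at least $\sigma t/2+\delta^{-2}$ from the boundary, and $\sigma\ge\lambda_2(U_*)/2>0$. The layer decays exponentially at a rate independent of $\delta$. We split the half-line at half of that distance and apply Lemma~\ref{lem:shock}.
\end{proof}

\subsection{A priori energy estimates}
Define
\begin{gather*}
\eta:=\frac{\rho\psi^2}2+H(\rho|\br)+\frac{\kappa\phi_x^2}2,\qquad E(t):=\int\eta\,dx,\\
S(t):=\int(|\bU_x|^2+|\bU_{xx}|^2)(\phi^2+\rho\psi^2)\,dx+\|e_1\|_{H^1}^2+\|e_2\|^2,\\
\mathcal B(T):=\sup_{0\le t\le T}E(t)+\int_0^T\big(\|\psi_x\|^2+S\big)\,dt .
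\end{gather*}

\begin{proposition}\label{prop:high}
Let $U$ be a strong solution on $[0,T]$ with $\mathcal B(T)\le N_1$. There is $C_*$ such that $C_*^{-1}\le\rho\le C_*$ and
\[
\sup_{0\le t\le T}\big(\|\phi\|_{H^2}^2+\|\psi\|_{H^1}^2\big)+\int_0^T\big(\|\phi_x\|_{H^2}^2+\|\psi_x\|_{H^1}^2\big)\,dt\le C_* .
\]
The constant $C_*$ depends on $N_1$ and on a bound $N$ for $\|U_0-U_+\|_{H^2\times H^1}+\|1/\rho_0\|_{L^\infty}$, but not on $T$ or $\delta$.
\end{proposition}

\begin{proposition}\label{prop:L2}
There is $N_0\ge E(0)$, depending on $N$ but not on $T$ or $\delta$, such that the following holds. In case (a), every strong solution on $[0,T]$ satisfies $\mathcal B(T)\le N_0$. In case (b), there is $\delta_1>0$, depending on $N$, such that for $\delta<\delta_1$ the bound $\mathcal B(T)\le2N_0$ implies $\mathcal B(T)\le N_0$.
\end{proposition}

The proof of Proposition~\ref{prop:high} does not use Proposition~\ref{prop:L2}.

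\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}
The function $\mathcal B$ is continuous. By Proposition~\ref{prop:L2}, it is bounded by $N_0$ on the maximal interval of existence. Propositions~\ref{prop:high} and~\ref{prop:loc} then show that the solution is global and uniformly bounded. In Appendix~\ref{sec:app} we prove that $\|(\phi,\psi)\|_{L^\infty}\to0$. With Lemmas~\ref{lem:rare} and~\ref{lem:shock}, this gives \eqref{asymR} and \eqref{asymS}. Finally, $|\dot X|\le(\gamma+1)\|\psi\|_{L^\infty}\to0$. This proves Theorem~\ref{thm:main}.

To prove Corollary~\ref{cor}, parametrize the rarefaction curve from $U_s$ to $U_+$ by the Mach number $M$. As $M\uparrow1$,
\[
\frac{u_*(M)}{u_s}=\frac{(\gamma+1)M}{2+(\gamma-1)M}=1-\frac{2(1-M)}{\gamma+1}+O((1-M)^2),\qquad v_\flat=1+\frac{4(1-M)}{\gamma+1}+O((1-M)^2).
\]
We can therefore fix $M_2\in(|u_+|/c_+,1)$ such that
\[
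v_\flat(M_2)\le1+\delta_0\qquad\text{and}\qquad 1+\delta_2:=v_\flat(M_2)\,u_*(M_2)/u_s>1 .
\]
Then $\delta_2\le\delta_0$. Cases (i) and (ii) follow from Theorem~\ref{thm:layer}, Proposition~\ref{prop:adm} and Theorem~\ref{thm:main}.

In case (iii) we have $Q_s<1+\delta_2$. Put $B(M):=|u_*(M)|\,Q(M,\theta(M))$. Since $Q>v_\flat$, we have $B(1)<(1+\delta_2)|u_s|<B(M_2)$. Let $M_1$ be the largest $M$ with $B(M)=(1+\delta_2)|u_s|$. For $M\in[M_1,1]$,
\[
Q(M,\theta(M))\le(1+\delta_2)u_s/u_*(M_2)\le1+\delta_0 ,
\]
so the layer is admissible and Theorem~\ref{thm:main}(a) applies. A solution cannot converge to two different patterns. Hence $B$ is injective on $[M_1,1]$, and therefore strictly decreasing. Along the rarefaction curve, $d(\rho|u|)/d\rho=-\lambda_2<0$ at subsonic states, and $\rho$ increases as $M$ decreases. This proves the statement on the mass flux. The last assertion is Theorem~\ref{thm:layer}(iii). \qed

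\section{\texorpdfstring{$L^2$}{L2}-Energy Estimates}\label{sec:L2}

In this section we prove Proposition~\ref{prop:L2}. Since $\gamma\ge2$, the function $p''$ is nondecreasing. Taylor's formula then gives
\begin{equation}\label{convex}
p(\rho|\br)=(\gamma-1)H(\rho|\br)\ge(\gamma-1)\br^{\gamma-2}\phi^2\qquad\text{for all }\rho\ge0 .
\end{equation}
Hence $\|\phi\|_{H^1}^2\le CE$ and $\|\rho\|_{L^\infty}\le C(1+\sqrt E)$. Put $\rho_1:=\frac12\inf\br$ and $\Omega(t):=\{x:\rho(t,x)<\rho_1\}$. Then $|\Omega|\le CE$. Every interval of length $1+|\Omega|$ contains a point at which $\psi^2\le2E/\rho_1$, so
\begin{equation}\label{psiinf}
\|\psi\|_{L^\infty}\le C\sqrt E+(1+|\Omega|)^{1/2}\|\psi_x\| .
\end{equation}

\subsection{Relative energy identity}

\begin{lemma}\label{lem:id}
Every strong solution satisfies
\begin{equation}\label{id}
\begin{aligned}
\eta_t+\mathcal F_x={}&-\mu\psi_x^2-\bu_x\Big(\rho\psi^2+p(\rho|\br)+\frac32\kappa\phi_x^2\Big)-\bu_{xx}\Big(\kappa\phi\phi_x+\mu\frac{\phi\psi}{\br}\Big)\\
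&-\rho\psi e_2-h'(\br)\phi e_1-\kappa\phi_xe_{1x},
\end{aligned}
\end{equation}
where
\[
\mathcal F:=\frac{\rho u\psi^2}2+\bu H(\rho|\br)+\rho\psi\big(h(\rho)-h(\br)\big)+\kappa\Big(\phi_x(\rho\psi)_x-\rho\psi\phi_{xx}+\frac{\bu\phi_x^2}2\Big)-\mu\psi\psi_x .
\]
At $x=0$ we have $\mathcal F=-|u_-|H(\rho|\br)$.
\end{lemma}

\begin{proof}
Put $P:=h(\rho)-h(\br)-\kappa\phi_{xx}$. The perturbation solves
\begin{equation}\label{pert}
\begin{aligned}
&\phi_t+(\rho\psi+\bu\phi)_x=-e_1,\\
&\psi_t+u\psi_x+\bu_x\psi+P_x=\frac{\mu\psi_{xx}}\rho-\frac{\mu\bu_{xx}\phi}{\rho\br}-e_2 .
\end{aligned}
\end{equation}
We multiply the second equation by $\rho\psi$ and add
\[
\Big(H(\rho|\br)+\frac{\kappa\phi_x^2}2\Big)_t=P\phi_t+h(\rho|\br)\br_t+(\kappa\phi_x\phi_t)_x .
\]
The terms $-\rho\psi P_x$ and $-P(\rho\psi)_x$ form a derivative. For the remaining terms we use
\begin{align*}
\big(h(\rho)-h(\br)\big)(\bu\phi)_x+h(\rho|\br)(\br\bu)_x&=\big(\bu H(\rho|\br)\big)_x+\bu_x\,p(\rho|\br),\\
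\phi_{xx}(\bu\phi)_x&=\big(\tfrac12\bu\phi_x^2+\bu_x\phi\phi_x\big)_x-\tfrac32\bu_x\phi_x^2-\bu_{xx}\phi\phi_x .
\end{align*}
Substituting the first equation of \eqref{pert} into $\kappa\phi_x\phi_t$ gives \eqref{id}. The boundary value follows from \eqref{bc0}.
\end{proof}

\subsection{Estimate of the layer terms}
The next lemma is the only place where admissibility is used. It requires no smallness of the perturbation.

\begin{lemma}\label{lem:coer}
There is $\e_0>0$ such that, whenever $\br\ge(1-\e_0)\rho_b$ and $\br(t,0)=\rho_b$,
\begin{multline*}
\frac\mu4\|\psi_x\|^2+|u_-|H(\rho|\br)\big|_{x=0}+\int\tu'\Big(p(\rho|\br)+\frac32\kappa\phi_x^2\Big)dx+\int\tu''\Big(\kappa\phi\phi_x+\mu\frac{\phi\psi}{\br}\Big)dx\\
\ge\e_0\int\tu'(\phi^2+\phi_x^2)\,dx .
\end{multline*}
\end{lemma}

\begin{proof}
We may assume that the layer is nonconstant. By Lemma~\ref{lem:shape},
\[
\kappa\int_0^{x_1}\tu''\phi\phi_x\,dx=-\frac\kappa2\tu''(0)\phi(t,0)^2-\frac\kappa2\int_0^{x_1}\tu'''\phi^2\,dx\ge-\frac\kappa2\tu''(0)\phi(t,0)^2 .
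\]
By \eqref{convex} and the first condition in \eqref{adm}, this is absorbed by the boundary term. On $(x_1,\infty)$ we have, for small $\e>0$,
\[
\kappa|\tu''\phi\phi_x|\le\Big(\frac32-\e\Big)\kappa\tu'\phi_x^2+\frac{\kappa\Lambda^2}{6-4\e}\tu'\phi^2 .
\]
Finally, $|\psi|\le\sqrt x\,\|\psi_x\|$ by \eqref{bc0}. The Cauchy--Schwarz inequality and \eqref{hardyconst} give
\[
\mu\int\frac{|\tu''\phi\psi|}{\br}\,dx\le\frac\mu4\|\psi_x\|^2+\frac{3\mu\Lambda(u_*-u_-)}{(1-\e_0)^2\rho_b^2}\int\tu'\phi^2\,dx .
\]
We compare the coefficients of $\int\tu'\phi^2$ with \eqref{convex}. The strict inequality in \eqref{adm} gives the result when $\e$, and then $\e_0$, are small.
\end{proof}

Put
\[
D:=\|\psi_x\|^2+\int\tu'(\phi^2+\phi_x^2+\rho\psi^2)\,dx .
\]
We claim that
\begin{equation}\label{SD}
\int(|\tU'|^2+|\tU''|^2)(\phi^2+\rho\psi^2)\,dx\le C(1+\|\rho\|_{L^\infty})D .
\end{equation}
For $x\ge1$ this follows from \eqref{hardyconst} and $\tr'=\tr^2\tu'/j$. On $[0,1]$, a nonconstant layer satisfies $\tu'\ge x/C$. There we use $|\psi|\le\|\psi_x\|$ and Hardy's inequality $\int_0^1\phi^2\le C\int_0^1x^2(\phi^2+\phi_x^2)$.

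\subsection{Proof of Proposition \ref{prop:L2} in case (a)}
Here $\br\ge\tr$ and $\hat u_x\ge0$. We integrate \eqref{id} and apply Lemma~\ref{lem:coer}. It remains to bound the terms containing $\hat u_{xx}$, $e_1$ and $e_2$. By Lemma~\ref{lem:res} and $\|\rho\|_{L^\infty}\le C(1+\sqrt E)$,
\[
\int\big(|\hat u_{xx}\phi\phi_x|+\rho|\psi e_2|+|\phi e_1|+|\phi_xe_{1x}|\big)dx+\int_{\R_+\setminus\Omega}|\hat u_{xx}\phi\psi|\,dx\le Cb(t)(1+E).
\]
On $\Omega$ we have $|\phi|\le\br$. By \eqref{psiinf},
\begin{align*}
\mu\int_\Omega\frac{|\hat u_{xx}\phi\psi|}{\br}\,dx&\le C\sqrt E\,|\Omega|^{1/2}\|\hat u_{xx}\|+\mu(1+|\Omega|)^{1/2}\|\hat u_{xx}\|_{L^1}\|\psi_x\|\\
&\le\frac\mu4\|\psi_x\|^2+Cb(t)(1+E).
\end{align*}
Therefore $E'+C^{-1}D\le Cb(t)(1+E)$. Since $b$ is integrable, Gronwall's inequality bounds $E$ and $\int_0^TD\,dt$. By \eqref{SD} and Lemma~\ref{lem:res},
\[
S\le C(1+\|\rho\|_{L^\infty})D+C(1+t)^{-2}(1+E).
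\]
This proves that $\mathcal B(T)\le N_0$. \qed

\subsection{Proof of Proposition \ref{prop:L2} in case (b)}
Assume that $\mathcal B(T)\le2N_0$, where $N_0$ is fixed at the end. Proposition~\ref{prop:high} applies with $N_1=2N_0$. We denote by $C_*$ any constant that depends on $N$ and $N_0$ but not on $T$ or $\delta$. Since $\int\omega\le\delta$ and $\omega\le C\delta^2$, \eqref{shift} gives $|\dot X|\le C_*\delta^{1/2}$. For small $\delta$, Lemmas~\ref{lem:res} and~\ref{lem:coer} therefore apply.

Write $Z:=(\phi,\psi)$ and $\zeta:=\psi-c_*\phi/\rho_*$, and set
\begin{gather*}
G:=\int\omega|Z|^2dx,\qquad G_\psi:=\int\omega\psi^2dx,\qquad G_\zeta:=\int\omega\zeta^2dx,\\
I:=\frac1\delta\Big(\int\omega\psi\,dx\Big)^2,\qquad D_1:=\|\phi_x\|_{H^1}^2+\|\psi_x\|^2 .
\end{gather*}
The symbol $\mathcal R$ stands for any quantity bounded by $C_*\big(\delta^{1/2}(G+D_1)+\epsilon(t)\big)$. The following are of this type:
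\begin{itemize}
\item $\int\omega|Z|^3\le\|Z\|_{L^\infty}^2\int\omega|Z|\le C\|Z\|\|Z_x\|\delta^{1/2}G^{1/2}$;
\item $\int\omega(|Z|+|Z_x|)(|Z_x|+|\phi_{xx}|)$, because $\omega\le C\delta^2$;
\item all terms with a factor that is $O(\epsilon(t))$ by Lemma~\ref{lem:res}.
\end{itemize}
In particular, the coefficients of quadratic terms weighted by $\omega$ may be frozen at $U_*$.

We have $1\le a\le1+A\delta$, $a_x=A\omega$ and $a_t=-(\sigma+\dot X)A\omega$. Multiply \eqref{id} by $a$ and integrate. We collect the terms in four groups.

\smallskip\noindent\textbf{Layer terms.} The factor $(a-1)(|\tu'|+|\tu''|)$ is $O(\epsilon(t))$. By Lemma~\ref{lem:coer}, the terms containing $\tu'$ and $\tu''$, the boundary term and a quarter of the viscous dissipation contribute at most
\[
-\int\tu'\big(\e_0\phi^2+\e_0\phi_x^2+\rho\psi^2\big)dx+\mathcal R .
\]

\smallskip\noindent\textbf{Weight terms.} Since $h'(\rho_*)=c_*^2/\rho_*$ and $\sigma-u_*=c_*+O(\delta)$,
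\[
A\int\omega(\mathcal F-\sigma\eta)\,dx=A\int\omega\Big(-\frac{c_*\rho_*}2\psi^2-\frac{c_*^3}{2\rho_*}\phi^2+c_*^2\phi\psi\Big)dx+\mathcal R=-6\gamma\rho_*G_\zeta+\mathcal R .
\]

\smallskip\noindent\textbf{Compression terms.} The terms containing $u^S_{\xi\xi}$ or $\omega\phi_x^2$ are of type $\mathcal R$. The remaining one is
\begin{align*}
\int a\omega\big(\rho\psi^2+p(\rho|\br)\big)dx&=\rho_*\int\omega\Big(\psi^2+\frac{\gamma-1}2(\psi-\zeta)^2\Big)dx+\mathcal R\\
&\le\frac9{16}(\gamma+1)\rho_*G_\psi+\frac92(\gamma-1)\rho_*G_\zeta+\mathcal R .
\end{align*}
To absorb it, extend $\psi$ by zero to $x<0$, which is allowed by \eqref{bc0}, and use the variable $y=(u_*-u^S)/\delta$. The Poincar\'e inequality of \cite{KV} states that
\[
\int_0^1\Big|f-\int_0^1f\Big|^2dy\le\frac12\int_0^1y(1-y)|f'|^2dy .
\]
Together with \eqref{omega}, it gives
\begin{equation}\label{poinc}
\mu\|\psi_x\|^2\ge(1-C\delta)(\gamma+1)\rho_*(G_\psi-I).
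\end{equation}

\smallskip\noindent\textbf{Shift terms.} Up to $\mathcal R$, the terms containing $\dot X$, $e_1$ and $e_2$ equal $\dot XY$, where
\[
Y:=-A\int\omega\eta\,dx+\int a\big(\rho\psi u^S_\xi+h'(\br)\phi\rho^S_\xi+\kappa\phi_x\rho^S_{\xi\xi}\big)dx .
\]
By \eqref{omega}, $Y=-2\rho_*\int\omega\psi+\rho_*\int\omega\zeta+Y_1$ with
\[
|Y_1|\le C_*\Big(\int\omega(|Z|^2+\phi_x^2)\,dx+\delta\int\omega(|Z|+|\phi_x|)\,dx+\epsilon(t)\Big).
\]
The bounds $|\dot X|\le C_*\delta^{1/2}$ and $|\dot X|\le C\delta^{-1/2}G^{1/2}$ show that $\dot XY_1=\mathcal R$. Hence
\[
\dot XY\le(\gamma+1)\rho_*\big(-2I+I^{1/2}G_\zeta^{1/2}\big)+\mathcal R\le(\gamma+1)\rho_*\Big(-I+\frac14G_\zeta\Big)+\mathcal R .
\]

\smallskip\noindent\textbf{Conclusion.} We apply \eqref{poinc} to $\frac58$ of the dissipation and keep the last $\frac18$. For small $\delta$, the total coefficients of $G_\psi$, $G_\zeta$ and $I$ are negative. Since $G\le C(G_\psi+G_\zeta)$, we obtain
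\[
\frac d{dt}\int a\eta\,dx+C^{-1}(D+G)\le C_*\big(\delta^{1/2}(G+D_1)+\epsilon(t)\big),
\]
where $C$ is independent of $N$ and $N_0$. By Proposition~\ref{prop:high}, $\int_0^TD_1\,dt\le C_*$. Thus, for $\delta$ small in terms of $C_*$,
\[
\sup_{t\le T}E+\int_0^T(D+G)\,dt\le C(1+E(0)).
\]
By \eqref{SD} and Lemmas~\ref{lem:shock} and~\ref{lem:res},
\[
S\le C(1+\|\rho\|_{L^\infty})(D+G)+C_*\epsilon(t),\qquad \|\rho\|_{L^\infty}\le C(1+\sqrt E).
\]
Hence $\mathcal B(T)$ is bounded by a constant that depends on $N$ but not on $N_0$. We take $N_0$ to be this constant, and then choose $\delta_1$. \qed

\begin{remark}\label{rem:gamma}
Let $1<\gamma<2$ and $U_+=U_*$. While $\rho\le2\rho_*$, we can replace \eqref{convex} by $p(\rho|\br)\ge\frac12p''(2\rho_*)\phi^2$. By \eqref{ellbound} and $\Psi(v_b)\le Cd^2$, Lemma~\ref{lem:coer} then holds for all layers with $u_-/u_*-1$ small in terms of $\gamma$. So $E$ is nonincreasing, and the bound $\rho\le2\rho_*$ persists if $E(0)$ is small. Section~\ref{sec:high} applies without change. These layers are therefore asymptotically stable under perturbations of small energy.
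\end{remark}

\section{Higher order estimates}\label{sec:high}

We prove Proposition~\ref{prop:high}. In this section $C$ may depend on $N$ and $N_1$. By \eqref{convex} and \eqref{psiinf},
\begin{equation}\label{basic}
\|\rho\|_{L^\infty}+\|\phi\|_{H^1}+\|\rho_x\|+|\Omega|\le C,\qquad \|u\|_{L^\infty}\le C(1+\|\psi_x\|).
\end{equation}

\subsection{Lower bound for the density}

\begin{lemma}\label{lem:lower}
We have $\rho\ge C^{-1}$ on $[0,T]\times\R_+$.
\end{lemma}

\begin{proof}
Let $\e\in(0,1)$, to be fixed below. Until then, $C$ is independent of $\e$. Define the average
\[
\av f(t,x):=\e\int_x^\infty\exp\Big(-\e\int_x^{x'}\rho\Big)\rho f\,dx',
\]
so that $\av1=1$. Put
\[
W:=\av u/\e,\qquad m:=u-\av u,\qquad F:=\mu u_x+\kappa K(\rho)-p(\rho),\qquad D_t:=\pa_t+u\pa_x .
\]
In the mass coordinate $y$, the momentum equation is $D_tu=F_y$, and $W=\int_y^\infty e^{-\e(y'-y)}u\,dy'$. Therefore
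\begin{equation}\label{W}
D_tW=-F+\av F,\qquad W_x=-\rho m,\qquad m_x=u_x+\e\rho m .
\end{equation}
Also $|\av u|\le\|\bu\|_{L^\infty}+(2\e E)^{1/2}\le C$.

Fix $\rho_c>0$ with $8\kappa\rho_c^3\le\mu^2$. Let $\Gamma$ be a smooth increasing function on $(0,\infty)$ such that
\[
\rho\Gamma'(\rho)=\tfrac12\big(\mu+\sqrt{\mu^2-4\kappa\rho^3}\big)\qquad\text{for }\rho\le\rho_c .
\]
Then $\Gamma(0+)=-\infty$. For $\rho\le\rho_c$, the function $\nu:=\kappa\rho/\Gamma'$ is bounded, and
\begin{equation}\label{Gamma}
\nu\rho=\mu-\rho\Gamma',\qquad \rho\Gamma''/\Gamma'\le-1,\qquad 1/\Gamma'\le C .
\end{equation}
Consider
\[
\Theta:=\Gamma(\rho)-W+\e e^{-x},\qquad\text{for which}\qquad \Theta_x=\Gamma'\rho_x+\rho m-\e e^{-x}.
\]
By \eqref{W} and \eqref{Gamma}, the terms with $u_x$ and $\rho_{xx}$ cancel in $D_t\Theta-\nu\Theta_{xx}$. Where $\rho\le\rho_c$ we obtain
\begin{equation}\label{Theta}
D_t\Theta-\nu\Theta_{xx}=-\kappa\rho_x^2\Big(\frac12+\frac{\rho\Gamma''}{\Gamma'}\Big)-\nu\rho_xm-\e\nu(\rho^2m+e^{-x})-\e ue^{-x}-p(\rho)-\av F .
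\end{equation}
The first term on the right is nonnegative.

We next bound $-\av F=\av p-\mu\av{u_x}-\kappa\av K$ from below. For small $\e$, \eqref{basic} gives
\[
\av p\ge\rho_1^\gamma(1-\e\rho_1|\Omega|)\ge\tfrac12\rho_1^\gamma=:2p_1,\qquad |\av{u_x}|\le C\e+C\sqrt\e\,\|\psi_x\| .
\]
An integration by parts gives
\[
\av K=-\e\rho^2\rho_x+\Big\langle\e\rho^2\rho_x-\frac52\rho_x^2\Big\rangle\le C\e|\rho_x|+C\e^2 .
\]

Let $\vartheta(t):=\inf_x\Theta(t,x)$. We have $|W|\le C/\e$. Hence there is $L$, depending on $\e$, such that $\vartheta(t)\le-L$ has the following consequences. The infimum is attained, since $\rho\to\rho_+$ at infinity. At every minimum point,
\[
\rho\le\rho_c,\qquad p(\rho)\le p_1,\qquad \rho\,|u_--\av u|<\e .
\]
A minimum point is not at the boundary, because there we would have $\Theta_x=\rho(u_--\av u)-\e<0$. Thus $\Theta_x=0$ and $\Theta_{xx}\ge0$ at such a point. It follows that
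\[
\rho_x=\frac{\e e^{-x}-\rho m}{\Gamma'},\qquad |\rho_x|\le C(1+\|\psi_x\|),\qquad -\nu\rho_xm\ge-C\e|m| .
\]
Then \eqref{Theta} gives $\Theta_t\ge p_1-C\sqrt\e(1+\|\psi_x\|)$. We fix $\e$ so that $C\sqrt\e\le p_1/2$, and obtain
\[
\Theta_t\ge-\frac{p_1}8\|\psi_x\|^2 .
\]

For a strong solution, $\Theta_t\in L^2(0,T;C_b)$, and $\Theta(t,\cdot)\in C^2$ for almost every $t$. So $\vartheta$ is absolutely continuous, and for almost every $t$ its derivative equals $\Theta_t$ at any minimum point. Therefore
\[
\vartheta(t)\ge\min\{\vartheta(0),-L\}-\frac{p_1}8\int_0^T\|\psi_x\|^2\,dt\ge-C .
\]
Since $W$ is bounded, $\Gamma(\rho)\ge-C$.
\end{proof}

\subsection{Estimates for the derivatives}
We now have $\|\psi\|\le C$. Rewrite \eqref{pert} as
\begin{equation}\label{pert2}
\phi_t+u\phi_x+\rho\psi_x=f,\qquad \psi_t+u\psi_x+h'(\rho)\phi_x-\kappa\phi_{xxx}-\frac\mu\rho\psi_{xx}=g,
\end{equation}
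where
\[
f:=-\br_x\psi-\bu_x\phi-e_1,\qquad g:=-\bu_x\psi-\big(h'(\rho)-h'(\br)\big)\br_x-\frac{\mu\bu_{xx}\phi}{\rho\br}-e_2 .
\]
Then $\|f\|^2+\|g\|^2\le CS$ and $\|f_x\|^2\le C(S+D_1)$, with $D_1=\|\phi_x\|_{H^1}^2+\|\psi_x\|^2$ as before.

\begin{lemma}\label{lem:cross}
We have $\int_0^TD_1\,dt\le C$.
\end{lemma}

\begin{proof}
By \eqref{bc0}, $\frac d{dt}\int\psi\phi_x=\int(\psi_t\phi_x-\psi_x\phi_t)$. The convection terms cancel, and we get
\begin{multline*}
\frac d{dt}\int\psi\phi_x\,dx+\int\big(h'(\rho)\phi_x^2+\kappa\phi_{xx}^2\big)dx\\
=\int\Big(\rho\psi_x^2-\frac{\mu\psi_x\phi_{xx}}\rho+\frac{\mu\rho_x\psi_x\phi_x}{\rho^2}+g\phi_x-f\psi_x\Big)dx .
\end{multline*}
By \eqref{basic}, $\|\rho_x\phi_x\|\le C\|\phi_x\|_{H^1}$. Young's inequality gives
\[
\frac d{dt}\int\psi\phi_x\,dx+C^{-1}\|\phi_x\|_{H^1}^2\le C(\|\psi_x\|^2+S).
\]
We integrate in time and use $|\int\psi\phi_x|\le C$.
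\end{proof}

\begin{lemma}\label{lem:second}
For a small constant $\e_1>0$, the functional
\[
E_1:=\int\Big(\frac{\rho\psi_x^2}2+\frac{\kappa\phi_{xx}^2}2+\e_1\psi_x\phi_{xx}\Big)dx
\]
is equivalent to $\|\psi_x\|^2+\|\phi_{xx}\|^2$ and satisfies
\begin{equation}\label{E1}
E_1'+C^{-1}\big(\|\psi_{xx}\|^2+\|\phi_{xxx}\|^2\big)\le C(D_1+S)(1+E_1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pert2},
\begin{align*}
\phi_{xt}+\rho\psi_{xx}&=f_1:=f_x-(u\phi_x)_x-\rho_x\psi_x,\\
\psi_t-\kappa\phi_{xxx}-\frac\mu\rho\psi_{xx}&=g_1:=g-u\psi_x-h'(\rho)\phi_x .
\end{align*}
Put $R:=(D_1+S)(1+\|\psi_x\|^2+\|\phi_{xx}\|^2)$. Using \eqref{basic} and $\|\phi_x\|_{L^\infty}^2\le CD_1$, we get
\[
\|f_1\|^2+\|g_1\|^2+\|\rho_x\psi_x\|^2\le CR .
\]
Both $\psi$ and $\phi_x$ vanish at $x=0$, so no boundary terms appear in the identities
\begin{align*}
\frac d{dt}\int\Big(\frac{\rho\psi_x^2}2+\frac{\kappa\phi_{xx}^2}2\Big)dx+\mu\|\psi_{xx}\|^2&=\int\Big(\frac{\rho_t\psi_x^2}2-\rho_x\psi_x\psi_t-\rho g_1\psi_{xx}-\kappa f_1\phi_{xxx}\Big)dx,\\
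\frac d{dt}\int\psi_x\phi_{xx}\,dx+\kappa\|\phi_{xxx}\|^2&=\int\Big(\rho\psi_{xx}^2-\frac\mu\rho\psi_{xx}\phi_{xxx}-g_1\phi_{xxx}-f_1\psi_{xx}\Big)dx .
\end{align*}
In the first identity the terms $\pm\kappa\rho\psi_{xx}\phi_{xxx}$ have cancelled.

We have $\|\psi_t\|\le C(\|\phi_{xxx}\|+\|\psi_{xx}\|+\|g_1\|)$. Also $\|\rho_t\|\le C(1+\|\psi_x\|)$, so
\[
\int|\rho_t|\psi_x^2\,dx\le C\|\psi_x\|_{H^1}\|\psi_x\|(1+\|\psi_x\|).
\]
Hence, for any $\e>0$, the right side of the first identity is at most $\e(\|\psi_{xx}\|^2+\|\phi_{xxx}\|^2)+C_\e R$. The right side of the second is at most $\frac\kappa2\|\phi_{xxx}\|^2+C\|\psi_{xx}\|^2+CR$. Choosing first $\e_1$ and then $\e$ small gives \eqref{E1}.
\end{proof}

By Lemma~\ref{lem:cross} and the hypothesis, $\int_0^T(D_1+S)\,dt\le C$. Gronwall's inequality applied to \eqref{E1} completes the proof of Proposition~\ref{prop:high}. \qed

\appendix
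\section{Proof of time-asymptotic behavior}\label{sec:app}

For the global solution we have $0\le E_1\le CD_1$, so $E_1$ is integrable on $(0,\infty)$. By \eqref{E1} and the boundedness of $E_1$, the positive part of $E_1'$ is integrable as well. Hence $E_1(t)\to0$, that is, $\|\psi_x\|+\|\phi_{xx}\|\to0$. By \eqref{bc0}, $\|\phi_x\|^2\le\|\phi\|\|\phi_{xx}\|\to0$. Since $\|\phi\|$ and $\|\psi\|$ are bounded, the inequality $\|f\|_{L^\infty}^2\le2\|f\|\|f_x\|$ gives
\[
\|\phi(t)\|_{W^{1,\infty}}+\|\psi(t)\|_{L^\infty}\to0\qquad\text{as }t\to\infty .
\]

\end{document}
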